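\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{statement}{Statement}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Eth}{E_{\rm th}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sct}{\phi^{\rm sc}}

\begin{document}
\title{Weak confinement of kinks in Ising-like quantum ferromagnets beyond the two-kink approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The neutron spectra of $\mathrm{CoNb_2O_6}$ are commonly interpreted in a model that keeps only two-kink configurations. Rutkevich solved this model in terms of Bessel functions. We remove the two-kink restriction. For every sufficiently weak, finite-range, translation invariant and spin-flip symmetric perturbation of the Ising chain in a longitudinal field $h$, we prove that the low-lying spectrum of the infinite chain equals that of a renormalized two-kink Hamiltonian up to $O(e^{-c/h})$. When the kinetic energy of the pair has a single well, the energies and neutron intensities are expressed with the same accuracy through a generalized Bessel function. This yields, for interacting kinks, the low energy expansion to all orders in $h^{1/3}$ and the semiclassical quantization rule with the scattering phase. We also prove that the Zeeman ladder is flat and equidistant up to exponentially small terms.
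\end{abstract}

\section{Introduction}

A neutron scattered by the chain ferromagnet $\mathrm{CoNb_2O_6}$ flips a spin and so creates two kinks. At low temperatures the neighbouring chains produce a weak longitudinal field $h$, which binds the kinks. Coldea {\it et al} \cite{Coldea} observed the bound states and found that their energies follow the zeros $-z_n$ of the Airy function, as McCoy and Wu had predicted \cite{MW}. To describe all momenta $P$, they restricted the chain to configurations with one reversed domain. Their model has a pair energy $J$, a hopping amplitude $\alpha$, and contact couplings $\beta,\beta'$. Rutkevich \cite{R10} showed that its energies are $J-h\nu$, where
\begin{equation}\label{Rut}
2\alpha\cos\tfrac P2\,J_\nu(1/\mu)+(\beta'-2\beta\cos P)\,J_{\nu+1}(1/\mu)=0,
\qquad \mu=\frac{h}{4\alpha\cos(P/2)} .
\end{equation}
He also found the intensities and the weak-field expansions.

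The microscopic Hamiltonian of the material has since been determined \cite{Fava,Wood1}, and its projection onto two kinks has been studied \cite{Wood2}. It does not conserve the number of kinks. If $\lambda$ is the strength of its non-Ising terms, the projection makes an error of order $\lambda^2$, which exceeds the level spacing as $h\to0$. In the Ising field theory and the Ising chain, weak confinement has been treated by the Bethe--Salpeter equation and form factor expansions \cite{FZ,R08,R09}. For interacting kinks, quantization rules containing the scattering phase were derived in \cite{RPotts,RXXZ}. These calculations start from integrable models and do not bound the remainders.

Rigorous perturbation theory of spin chains provides gaps and one-particle bands \cite{DK,Yar,FP,DFPR}, but does not resolve a spectrum whose spacing tends to zero. Prethermal normal forms conserve the kink number approximately \cite{ADHH,Lerose}, with an error bound that does not vanish as $h\to0$ at fixed $\lambda$. Lower bounds on the lifetime of the false vacuum are given in \cite{YL}.

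Here we extend the solution of \cite{R10} to the full chain, at fixed small $\lambda$ and without integrability. The main results are Statement \ref{S1}, which reduces the chain to two kinks with error $O(e^{-c/h})$, and equations (\ref{quant}) and (\ref{inten}), which give the energies and intensities with that accuracy.

The reduction uses block diagonalization on intervals of increasing length. This idea is due to Fr\"ohlich and Pizzo \cite{FP}, who applied it to the ground state; complex couplings were treated in \cite{DFPRo}. We use it to separate the sectors with zero, one and two kinks over \emph{both} vacua, on all intervals of length up to order $1/h$. On these intervals the false vacuum is still stable. As formal series, effective two-particle Hamiltonians are familiar from linked cluster expansions \cite{Trebst}.

Section \ref{Sec2} states the reduction and the quantization condition. Section \ref{Sec3} gives the weak-field expansions, Section \ref{Sec4} the intensities, and Section \ref{Sec5} the limits of the results. The proofs occupy three Appendices.

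\section{The spin chain and its energy spectrum}\label{Sec2}

For a lattice interval $I=[a,b]$ put $|I|=b-a$, and let
\[
N_I=\sum_{j=a}^{b-1}\frac{1-\sigma^z_j\sigma^z_{j+1}}2,\qquad
M_I=\sum_{j=a}^{b}\frac{1-\sigma^z_j}2
\]
count its kinks and its down spins. Let $\cA_I$ be the algebra of operators on $I$ that commute with $\sigma^z_a$ and $\sigma^z_b$. In units with $J=2$, we study
\begin{equation}\label{H}
H_\Lambda=N_\Lambda+hM_\Lambda+\sum_{I\subset\Lambda,\ |I|=r}v_I .
\end{equation}
The $v_I$ are the translates of a Hermitian operator $v\in\cA_{[0,r]}$ which commutes with the spin flip $\prod_j\sigma^x_j$ and obeys $\|v\|\le\lambda$. The condition at the end points is no restriction, since one can add a site at each end of the support.

This class contains the single-chain Hamiltonian of $\mathrm{CoNb_2O_6}$ at zero transverse field, equations (9)--(11) of \cite{Wood1}. Indeed, rotating every second spin by $\pi$ about the $z$-axis turns its staggered exchange into the uniform term $S^y_jS^z_{j+1}-S^z_jS^y_{j+1}$.

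We fix the end spins of $\Lambda$ to be up. The ground states then converge as $\Lambda\to\mathbb Z$ (Appendix \ref{AppA}). Let $H$ be the Hamiltonian in the representation of the limit state, with ground state energy zero. Let $H(P)$ be its part with momentum $P$ in the complement of the ground state. The min--max values $E_1(P)\le E_2(P)\le\dots$ of $H(P)$ will be called levels.

\subsection{Reduction to two kinks}

\begin{statement}\label{S1}
There are $\lambda_0,C,c>0$, depending only on $r$, such that for $0<\lambda\le\lambda_0$, $0\le h<1/[20(r+1)]$ and every $P$ there is a self-adjoint operator
\begin{equation}\label{K}
(K\psi)(l)=f\,l\,\psi(l)+\sum_{l'\ge1}\big[t(l-l')+w(l,l')\big]\psi(l'),\qquad l=1,2,\dots,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(a)] For $h>0$ the spectrum of $H(P)$ below $E_*=4-C\lambda$ is discrete. If $E^K_n$ is the $n$-th eigenvalue of $K$, then
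\[
|E_n(P)-E_n^K|\le C\lambda e^{-c/h}
\]
whenever either number is below $E_*$. For $h=0$, $H(P)$ is unitarily equivalent to the direct sum of $K$ and an operator bounded below by $E_*$.
\item[(b)] One has $|t(d)-2\delta_{d,0}|\le C\lambda e^{-4|d|}$ and $|w(l,l')|\le C\lambda e^{-2(l+l')}$. The quantities $f,t,w$ have asymptotic expansions in powers of $h$, the last two in these weighted supremum norms. The numbers $f$ and $t(0)$ do not depend on $P$, and $f=\bar\sigma h+O(h^3)$, where $\bar\sigma=1+O(\lambda)$ is the spontaneous magnetization.
\item[(c)] The symbol $\ve(k)=\sum_dt(d)e^{-ikd}$ equals $\ve_0(k)+h\ve_1(k)+O(h^2)$. Here $\ve_1$ is odd, and
\[
\ve_0(k)=\omega(P/2+k)+\omega(P/2-k),
\]
with $\omega$ the kink dispersion law at $h=0$.
\item[(d)] Up to $O(\lambda^2)$ in the norms of (b), $t$ and $w$ are obtained by projecting (\ref{H}) at $h=0$ onto two-kink configurations and subtracting the mean energy of the all-up configuration.
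\end{enumerate}
\end{statement}

As an example, take the perturbation
\begin{equation}\label{ex}
\sum_j\Big[-\alpha\sigma^x_j-\beta(\sigma^+_j\sigma^-_{j+1}+\sigma^-_j\sigma^+_{j+1})
+\beta'N_{[j-1,j]}N_{[j,j+1]}\Big].
\end{equation}
Its two-kink projection is the model of \cite{Coldea}. By (a) and (d), formula (\ref{Rut}) with $h$ replaced by $f$ gives all levels of this chain below $E_*$ with error $O(\lambda^2)$, uniformly in $n$, $P$ and $h$.

\subsection{Quantization condition}

In the rest of the main text and in Appendices \ref{AppB} and \ref{AppC}, $v$ and $P$ are fixed and $h\to+0$. Constants may depend on $v$, $P$ and the energy range. The sign $\doteq$ means equality up to $O(e^{-c/h})$ for some $c>0$. We write $K_0$ for $K$ at $h=0$.

Assume that $\ve_0$ attains its minimum only at $k=0 \pmod{2\pi}$, and that
\begin{equation}\label{well}
\ve_0(k)=\Eth+c_2k^2+c_4k^4+\dots,\qquad c_2>0 .
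\end{equation}
A minimum at $k=\pi$ is moved to $0$ by $P\to P+2\pi$. We call $E\in[\Eth,\max\ve_0)$ \emph{regular} if it is not an eigenvalue of $K_0$, and $\ve_0-E$ has exactly two real zeros $\pm\theta$ per period, counted with multiplicity, where $0\le\theta<\pi$. For the chain (\ref{ex}) with fixed $\beta/\alpha$, $\beta'/\alpha$, $|P|<\pi$ and small $\alpha>0$, assumption (\ref{well}) holds and all these energies are regular (Appendix \ref{C1}).

Let $k_*\in(0,2\pi)$ be a maximum point of $\ve_0$, and let $\gamma>0$ be small. Let $\Gamma$ be the polygonal path through $k_*-2\pi+i\gamma$, $k_*-2\pi$, $k_*$ and $k_*+i\gamma$. The generalized Bessel function is
\begin{equation}\label{J}
\cJ_\nu=\int_\Gamma\frac{dk}{2\pi}\,
\exp\Big\{i\nu k+\frac if\int_0^k[\ve(q)-t(0)]\,dq\Big\}.
\end{equation}
For nearest neighbour hopping, this is Schl\"afli's integral for $J_\nu(1/\mu)$ with its infinite legs cut off.

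Fix a regular energy $E^\circ$ and a small $\rho>0$. Let $\hat K$ be the operator (\ref{K}) with $fl$ replaced by $\min(fl,\rho)$. For real $E$ near $E^\circ$, the equation $\hat K\phi_E=E\phi_E$ has, up to a factor, one solution with $e^{-\gamma l}\phi_E\in\ell^2$. We normalize it as in Appendix \ref{B1} and put
\begin{equation}\label{b}
b_l(E)=\sum_{l'\ge1}\overline{\phi_E(l')}\,w(l',l)\quad(l\ge1),\qquad
b_l(E)=-\sum_{l'\ge1}\overline{\phi_E(l')}\,t(l'-l)\quad(l\le0).
\end{equation}

\begin{statement}\label{S2}
The $b_l$ extend holomorphically to $|E-E^\circ|<2\rho$. They are $O(e^{-2|l|})$ and have asymptotic expansions in integer powers of $h$. For any fixed $C_0>0$, consider the region
\begin{equation}\label{reg}
|\operatorname{Re}E-E^\circ|\le\rho,\qquad \operatorname{Re}E\ge\Eth-h^{2/3},\qquad|\operatorname{Im}E|\le C_0h .
\end{equation}
For small $h$, the levels in this region are simple and at least $ch$ apart. Each lies within $O(e^{-c/h})$ of exactly one root of
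\begin{equation}\label{quant}
\Delta(E)\equiv\sum_{l\in\mathbb Z}b_l(E)\,\cJ_{\nu+l}=0,\qquad \nu=\frac{t(0)-E}{f}.
\end{equation}
Conversely, each root in this region lies within $O(e^{-c/h})$ of exactly one level.
\end{statement}

For the model of \cite{Coldea}, with $\phi_E(1)=1$, the only nonzero coefficients are $b_0=2\alpha\cos(P/2)$ and $b_1=\beta'-2\beta\cos P$. Then (\ref{quant}) takes the form (\ref{Rut}).

\section{Weak-field expansions}\label{Sec3}

At a regular energy $E>\Eth$, the equation $K_0\sct_E=E\sct_E$ has a solution
\begin{equation}\label{sc}
\sct_E(l)=\sin(\theta l+\delta)+O(e^{-\gamma l})
\end{equation}
with a real scattering phase $\delta=\delta(E)$. If $\Eth$ is regular, there is either a solution
\begin{equation}\label{sc0}
\sct_{\Eth}(l)=l-l_0+O(e^{-\gamma l})
\end{equation}
with a real scattering length $l_0$, or a solution $1+O(e^{-\gamma l})$. In the second case we call the threshold resonant.

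\subsection{Low energy expansion}

\begin{statement}\label{S3}
Let $\Eth$ be regular. Then $K_0$ has a finite number $n_b$ of eigenvalues below $\Eth$, and the lowest $n_b$ levels converge to them. For each fixed $n\ge1$, the level $E_{n_b+n}(P)$ has an asymptotic expansion to all orders in $h^{1/3}$. In the case (\ref{sc0}),
\begin{equation}\label{low}
E_{n_b+n}(P)=\Eth+c_2^{1/3}f^{2/3}z_n+l_0f+\frac{c_4z_n^2}{5}\Big(\frac f{c_2}\Big)^{4/3}+O(h^{5/3}).
\end{equation}
In the resonant case, $E_{n_b+n}(P)=\Eth+c_2^{1/3}f^{2/3}z_n'+O(h)$, where $-z_n'$ is the $n$-th zero of $\Ai'$.
\end{statement}

One may replace $f$ by $\bar\sigma h$ in (\ref{low}), so all four terms are fixed by zero-field data. In the model of \cite{Coldea} one has $c_2=b_0$, $c_4=-c_2/12$ and $l_0=b_1/(b_0+b_1)$, and (\ref{low}) becomes the expansion found in \cite{R10}.

\subsection{Semiclassical expansions}

\begin{statement}\label{S4}
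(a) In a compact interval of regular energies above $\Eth$, the levels correspond one to one, with error $O(h^2)$, to the solutions of
\begin{equation}\label{BS}
\cS(E)\equiv\int_0^{\theta}[E-\ve_0(k)]\,dk=f\big[\pi(m-\tfrac14)-\delta(E)\big],\qquad m\in\mathbb Z .
\end{equation}
(b) In a compact subinterval of $(\max\ve_0,E_*)$ free of eigenvalues of $K_0$, the levels correspond one to one, with error $O(e^{-c/h})$, to the numbers
\begin{equation}\label{ladder}
t(0)+fm,\qquad m\in\mathbb Z .
\end{equation}
Part (b) does not require (\ref{well}). In both parts, the partner of a point near an end of the interval may lie just outside it.
\end{statement}

Rules of the form (\ref{BS}), and a term linear in $f$ as in (\ref{low}), were obtained semi-heuristically for the XXZ chain in \cite{RXXZ}. The ladder (\ref{ladder}) describes Bloch oscillations of kinks that never meet \cite{KL,R08,R10}. Since $t(0)$ and $f$ are independent of $P$, these bands of the full chain are flat and equidistant to all orders in $h$.

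\section{Dynamical correlation function}\label{Sec4}

For $0<\omega<E_*$, the correlation function measured by neutrons is
\[
S^{xx}(P,\omega)=\frac14\sum_nI_n(P)\,\delta[\omega-E_n(P)] .
\]
The transformation of Appendix \ref{AppA} maps the state created by $\sigma^x_0$ to a state with a two-kink component $g(l)=O(e^{-2l})$. Let $g_0$ be this component at $h=0$. Scalar products are antilinear in the first argument.

\begin{statement}\label{S5}
The levels of Statement \ref{S2} have the intensities
\begin{equation}\label{inten}
I_n(P)\doteq-\frac{\ip{\phi_E}{g}\sum_{l\in\mathbb Z}d_l(E)\,\cJ_{\nu+l}}{\Delta'(E)}\bigg|_{E=E_n^K},
\end{equation}
where the coefficients $d_l$, defined in (\ref{Psi}), have the same properties as the $b_l$. For the levels (\ref{low}), the intensity has an expansion to all orders in $h^{1/3}$, which begins with
\begin{equation}\label{Ilow}
I_{n_b+n}(P)=\frac f{c_2}\,|\ip{\sct_{\Eth}}{g_0}|^2+O(h^{5/3}).
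\end{equation}
A level $E$ in Statement \ref{S4}(a) has the intensity
\begin{equation}\label{Isc}
\frac{2f}{\theta\,\ve_0'(\theta)}\,|\ip{\sct_E}{g_0}|^2+O(h^2).
\end{equation}
The levels (\ref{ladder}) have intensities $O(e^{-c/h})$.
\end{statement}

Thus the lowest confined modes have equal intensities to leading order. For the model of \cite{Coldea} the sum in (\ref{inten}) has the single term $l=1$, and one recovers the formula $2\mu[\partial_\nu(J_\nu/J_{\nu+1})]^{-1}$ of \cite{R10}. The same proof applies to any other local operator in place of $\sigma_0^x$.

\section{Conclusions}\label{Sec5}

In a weakly perturbed Ising ferromagnet, processes that change the number of kinks renormalize the string tension, the hopping, the contact interaction and the form factor $g$. Below $E_*$, all their other effects on the levels are exponentially small in $1/h$. The Bessel function solution of the two-kink model therefore persists in the full chain, in the form (\ref{quant}), (\ref{inten}).

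The constant $\lambda_0$ has not been optimized, and we do not claim that the fitted couplings of $\mathrm{CoNb_2O_6}$ lie below it. Statement \ref{S1} holds for any shape of $\ve_0$. However, we have not solved (\ref{K}) for several wells, at the upper edge of the continuum, or where a zero-field bound state crosses the ladder.

\appendix

\section{Reduction of the chain to two kinks}\label{AppA}

This Appendix proves Statement \ref{S1}. We transform (\ref{H}) in steps $m=r,r+1,\dots$. The Hamiltonian always has the form
\[
N_\Lambda+hM_\Lambda+\sum_{I\subset\Lambda}\Phi_I ,
\]
where $\Phi_I\in\cA_I$ is a translate of an operator $\Phi_{|I|}$ independent of $\Lambda$. Step $m$ leaves the $\Phi_n$ with $n<m$ unchanged, brings $\Phi_m$ to its final form $D_m$, and modifies the longer terms.

We call step $m$ \emph{full} if $h$ lies in the complex disc $20(m+1)|h|<1$. A full step makes $D_m$ commute with the projections $Q_0,Q_1,Q_2,Q_3$ onto $N_{[0,m]}=0,1,2,\ge3$. Let $R$ be the index of the last full step, with $R=\infty$ at $h=0$. Later steps are performed only for real $h>0$. They make $D_m$ commute with the projection $Q_0$ onto the all-up configuration of $[0,m]$, and with $Q_1=1-Q_0$.

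Let $s_n$ be the supremum norm of the generator of step $n$. We show by induction that
\begin{equation}\label{ind}
\sum_ne^{5n}(\|D_n\|+s_n)\le C\lambda .
\end{equation}
The induction also shows that, for full steps, $D_n(h)$ is holomorphic in its disc and is mapped to $D_n(-h)$ by the spin flip.

\subsection{Gaps on an interval}

Suppose the steps before $m$ have been made. For $n\le R$, the all-up and all-down configurations of $[0,n]$ are left and right eigenvectors of $D_n$. Their eigenvalues $e_n^\pm$ satisfy $e^-_n(h)=e^+_n(-h)$. By the Schwarz lemma,
\begin{equation}\label{ediff}
|e_n^--e_n^+|\le C\lambda\,n\,e^{-5n}|h| .
\end{equation}
For $n>R$, let $e_n^+$ be the all-up eigenvalue and set $e_n^-=e_n^+$. Write
\[
D_n=e_n^++(e_n^--e_n^+)\frac{1-\sigma_0^z}2+D_n^\circ,\qquad\|D_n^\circ\|\le2\|D_n\| .
\]
The operator $D_n^\circ$ and its adjoint vanish on the kernel of $N_{[0,n]}$ if $n\le R$, and on the kernel of $M_{[0,n]}$ if $n>R$. A bond lies in $n$ intervals of length $n$, and a site in $n+1$. So, for sums over finished subintervals $I'$ of any $I$, the Cauchy--Schwarz inequality gives
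\begin{equation}\label{forms}
\Big|\Big\langle x,\sum_{|I'|\le R}D^\circ_{I'}\,x'\Big\rangle\Big|\le C\lambda\|N_I^{1/2}x\|\,\|N_I^{1/2}x'\|,
\qquad
\pm\sum_{|I'|>R}D^\circ_{I'}\le C\lambda e^{-4R}M_I .
\end{equation}

Now take $I=[0,m]$ and
\[
G=N_I+hM_I+\sum_{I'\subsetneq I}(D_{I'}-e^+_{|I'|}).
\]
It commutes with the $Q_j$ of step $m$. For a full step this holds because each $D_{I'}$ commutes with $N_I-N_{I'}$ and with the projections onto $N_{I'}=0,1,2$.

In a full step, (\ref{ediff}) and (\ref{forms}) give
\[
\|(N_I+1)^{-1/2}(G-N_I)(N_I+1)^{-1/2}\|\le\tfrac1{20}+C\lambda\le\tfrac1{16}.
\]
On the circles $|z-j|=1/2$, $j=0,1,2$, we have $\|(N_I+1)(N_I-z)^{-1}\|\le8$. The Neumann series then yields $\|(G-z)^{-1}\|\le16$. The same holds on the whole segment from $N_I$ to $G$. By continuity in each block, the Riesz projections of $G$ for these circles are $Q_0,Q_1,Q_2$.

In a later step $G$ is Hermitian, and $e^{-4R}\le Ce^{-1/(5h)}\le Ch$. Hence
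\begin{equation}\label{pos}
G\ge(1-C\lambda)(N_I+hM_I).
\end{equation}
In the sector with both end spins up, $Q_0$ is therefore the Riesz projection for $|z|=1/2$, with the same resolvent bound. We form $Q_0(\tau)$ below in this sector only, and extend it by zero.

\subsection{Rotation on one interval}

Let $Z$ be the value of $\Phi_m$ at the start of step $m$. Its norm is $O(\lambda)$, by (\ref{budget}) below. For $0\le\tau\le1$, the same circles define projections $Q_j(\tau)\in\cA_I$ commuting with $G+\tau Z$; the last one is the complement of the others. We use Kato's transport \cite[Section II.4]{Kato}:
\[
U'=XU,\qquad U(0)=1,\qquad X=\sum_jQ_j'(\tau)Q_j(\tau).
\]
Then $\|X\|\le C\|Z\|$ and $UQ_jU^{-1}=Q_j(\tau)$. Thus $U^{-1}(G+\tau Z)U$ commutes with the $Q_j$, and so does its derivative
\[
U^{-1}\big(Z+[G+\tau Z,X]\big)U .
\]
Since $Q_j(\tau)XQ_j(\tau)=0$, this derivative equals $U^{-1}\sum_jQ_j(\tau)ZQ_j(\tau)\,U$. Define
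\[
\Phi_m(\tau)=U^{-1}(G+Z)U-G,\qquad S(\tau)=-U^{-1}U',\qquad D_m=\Phi_m(1),
\]
and $s_m=\sup_\tau\|S(\tau)\|$. Splitting $G+Z=(G+\tau Z)+(1-\tau)Z$, we obtain
\begin{equation}\label{loc}
\Phi_m'=[S,G+\Phi_m],\qquad\|\Phi_m(\tau)\|+s_m\le C\|Z\|,\qquad D_m=\sum_jQ_jZQ_j+O(\|Z\|^2),
\end{equation}
with absolute constants. The operator $D_m$ commutes with the $Q_j$, as required.

For real $h$ the generator $S$ is anti-Hermitian. In a full step everything is holomorphic in $h$. The spin flip fixes the $Q_j$ and sends $G(h)$ to $G(-h)$ plus a constant. This constant does not affect the $Q_j(\tau)$, which are the analytic continuations in $\tau$ of the spectral projections $Q_j$. So the flip symmetry is preserved.

\subsection{Convergence}

We now rotate the whole chain by
\[
\frac{dH_\Lambda}{d\tau}=\sum_{I\subset\Lambda,\ |I|=m}[S_I,H_\Lambda].
\]
The operator $S_I$ commutes with $N_\Lambda-N_I$, with $M_\Lambda-M_I$, and with every $\Phi_{I'}$ such that $I'$ shares no bond with $I$. Its commutator with the terms inside $I$ is $d\Phi_I/d\tau$, by (\ref{loc}). We assign each remaining commutator $[S_I,\Phi_{I'}]$ to the interval $I\cup I'$, which is longer than $m$. This gives a triangular linear system for the $\Phi_n$ with $n>m$, independent of $\Lambda$. It implies, for the upper derivative,
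\begin{equation}\label{flow}
\frac{d}{d\tau}\|\Phi_n\|\le2ns_m\|\Phi_n\|+4s_m\sum_{p=1}^{m-1}\|\Phi_{n-m+p}\| .
\end{equation}
The first term counts the positions $I\subset I'$. The second counts partial overlaps in $p$ bonds, at the left or the right end.

A slowly decreasing weight absorbs the first term. Put $\kappa_r=6$, $\kappa(\tau)=\kappa_m-2s_m\tau$ and $\kappa_{m+1}=\kappa(1)$. At the start of step $m$, let
\[
a_m=e^{\kappa_mm}\|Z\|,\qquad y_m=\sum_{n\ge m}e^{\kappa_mn}\|\Phi_n\| ,
\]
so that $y_r\le e^{6r}\lambda$. Our induction hypothesis is that $\kappa_m\ge5$ and
\begin{equation}\label{budget}
y_m+\frac12\sum_{n<m}a_n\le y_r .
\end{equation}
By (\ref{loc}), $e^{\kappa_nn}(\|\Phi_n\|+s_n)\le Ca_n$ for $n\le m$. Since $\sum_{n\le m}a_n\le2y_r$, we get $\kappa(\tau)\ge6-C\lambda\ge5$, and (\ref{ind}) holds for the terms $n\le m$.

For $Y(\tau)=\sum_{n>m}e^{\kappa(\tau)n}\|\Phi_n(\tau)\|$, inequality (\ref{flow}) gives
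\[
Y'\le\frac{4s_me^{\kappa m}}{e^\kappa-1}\sum_ne^{\kappa n}\|\Phi_n\|\le Ca_m(Y+y_r),\qquad Y(0)=y_m-a_m .
\]
The system is triangular, so this may first be applied to finite partial sums. Gronwall's inequality gives
\[
y_{m+1}\le y_m-a_m+Cy_ra_m\le y_m-a_m/2
\]
for small $\lambda$. This closes the induction. Since $a_r=y_r$, we also have $y_{r+1}\le C\lambda^2$, and hence
\begin{equation}\label{second}
\sum_{n>r}e^{5n}\|D_n\|\le C\lambda^2 .
\end{equation}

\subsection{The infinite chain}

Only finitely many steps act in a given $\Lambda$. For $h\ge0$, the final Hamiltonian minus its all-up eigenvalue obeys (\ref{pos}). So the all-up configuration is its unique ground state with our boundary condition.

Under the same rotations, a local observable becomes $\sum_{I\subset\Lambda}A_I$, where $A_I\in\cA_I$ is independent of $\Lambda$. Here we again assign each commutator to the union of its intervals. Use a weight that starts from $4$ and decreases at the rate $2s_m$. At most $2m$ intervals of length $m$ share a bond with a given interval without lying in it. Step $m$ therefore multiplies the weighted norm by at most $\exp(4ms_me^{4m})$, and (\ref{ind}) gives
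\begin{equation}\label{obs}
\sum_Ie^{3|I|}\|A_I\|\le C .
\end{equation}
The same estimate holds for the inverse transformation. Thus the conjugations converge to an automorphism commuting with translations, and the ground states converge.

For an exponentially decaying interaction, the finite-volume dynamics converge in norm and local operators are analytic for the generator \cite[Theorem 6.2.4]{BR}. Hence we may identify $H$ with the closure of $H'+H''$, defined on configurations with finitely many down spins, where
\[
H'=N+fM+\sum_{|I|\le R}D_I^\circ,\qquad H''=\sum_{|I|>R}D_I^\circ,\qquad
f=h+\sum_{n\le R}(e_n^--e_n^+).
\]
By (\ref{ediff}) and (\ref{forms}), $f=[1+O(\lambda)]h$ and
\begin{equation}\label{comp}
\pm(H'-N-fM)\le C\lambda N,\qquad\pm H''\le\eta H',\qquad\eta=C\lambda e^{-c/h}.
\end{equation}
At $h=0$ we have $H''=0$.

Translations act freely on the configurations other than the all-up one, so the momentum decomposition is a Fourier series. Inequalities (\ref{comp}) hold at almost every $P$, and at every $P$ by continuity of the matrix elements. They show that $H(P)$ and $H'(P)$ have the same form domain.

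The operator $H'(P)$ preserves the sector $N=2$, and we define $K$ as its restriction to that sector. On the remaining sector $N\ge4$ it is at least $4(1-C\lambda)$. The min--max principle, applied to
\[
(1-\eta)H'(P)\le H(P)\le(1+\eta)H'(P),
\]
now proves (a).

By (\ref{comp}), the resolvents of $H(P)$ and $H'(P)$ at $-1$ differ by $O(\eta)$ in norm. Suppose $E_n^K<E_*$ is simple and at least $ch$ away from the other eigenvalues, with normalized eigenvector $\psi_n$. Then the corresponding spectral projections are exponentially close, and (\ref{obs}) gives
\begin{equation}\label{IK}
I_n(P)\doteq|\ip{\psi_n}{g}|^2,\qquad g(l)=O(e^{-2l}).
\end{equation}

\subsection{Two-kink matrix elements}

Let the kinks occupy the bonds $x<y$. A term $D_I^\circ$ of $H'$ gives zero if $I$ contains no kink. Otherwise it moves, within $I$, the kinks that $I$ contains. Let $t_L(d)$ and $t_R(d)$ be the amplitudes, summed over $I$, to move an isolated kink $\uparrow\downarrow$ or $\downarrow\uparrow$ by $d$. The matrix element of $\sum D_I^\circ$ from $(x,y)$ to $(x',y')$ is
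\[
\delta_{yy'}t_L(x'-x)+\delta_{xx'}t_R(y'-y)
\]
plus a remainder. Only intervals containing all of $x,y,x',y'$ contribute to the remainder.

On wave functions $e^{iP(x+y)/2}\psi(y-x)$ this gives (\ref{K}), with
\[
\ve(k)=\omega_L(P/2-k)+\omega_R(P/2+k),\qquad\omega_{L,R}(p)=1+\sum_dt_{L,R}(d)e^{-ipd},
\]
\[
|t_{L,R}(d)|\le C\sum_{n>|d|}n\|D_n\|,\qquad|w(l,l')|\le C\sum_{n>\max(l,l')}n^2\|D_n\| .
\]
The bounds in (b) follow from (\ref{ind}), and the mean $t(0)$ of $\ve$ is independent of $P$. Part (d) follows from (\ref{second}) and from (\ref{loc}) with $m=r$.

By holomorphy, the Taylor remainder of order $p$ of $D_n(h)$ is at most $C_p(n|h|)^pe^{-5n}$ in its disc. The terms $n>R$ contribute exponentially little to the sums of Taylor coefficients. Summing over $n$ gives the asymptotic expansions of $f$, $t$ and $w$. The same argument applies to $g$, since $A_I$ is affected only by the steps $m\le|I|$.

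The flip symmetry gives $\omega_R(p;h)=\omega_L(p;-h)$, which proves (c). It also shows that $f$ is odd in $h$. Finally, the ground state energy of $H_\Lambda$ is $\sum_{I\subset\Lambda}e^+_{|I|}$. The Hellmann--Feynman formula, divided by $|\Lambda|$, gives $\sum_n\partial_he_n^+(0)=(1-\bar\sigma)/2$ in the limit. Therefore $f=\bar\sigma h+O(h^3)$. \qed

\section{The two-kink eigenvalue problem}\label{AppB}

By Statement \ref{S1}(a) and (\ref{IK}), it remains to study $K$. Let $T$ be convolution with $t$ on $\mathbb Z$, let $W$ have the kernel $w$, and put $L=fl+T$ on $\mathbb Z$. Write $u_+$ and $u_-$ for the parts of a sequence on $l\ge1$ and $l\le0$. Then
\begin{equation}\label{Bop}
(K-E)u_+=[(L-E)u]_++\cB u,\qquad\cB u=Wu_+-(Tu_-)_+ .
\end{equation}
Let $X_\gamma$ be the space of sequences on $l\ge1$ with norm $\|\psi\|_\gamma=\|e^{\gamma l}\psi\|$.

\subsection{Short distances}\label{B1}

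Choose $\gamma<1/4$ so small that $\ve_0-E^\circ$ has only its two real zeros in $|\operatorname{Im}k|\le3\gamma$, and has positive real part on the vertical legs of $\Gamma$.

A Toeplitz operator with a continuous nonvanishing symbol is Fredholm \cite{BS}. In our Fourier convention, its index is the winding number of the symbol. On $X_\gamma$, the operator $K_0-E^\circ$ is a compact perturbation of the Toeplitz operator with symbol $\ve_0(k+i\gamma)-E^\circ$. The winding numbers on the lines $\operatorname{Im}k=\pm\gamma$ are opposite, by complex conjugation. By the argument principle, the lower one exceeds the upper one by $2$. So the index on $X_\gamma$ is $-1$.

The kernel is trivial, since $E^\circ$ is regular. Choose a finitely supported vector $\xi$ outside the range. Then the map
\[
X_\gamma\oplus\mathbb C\to X_\gamma,\qquad(\chi,z)\mapsto(\hat K-E)\chi+z\xi,
\]
is invertible at $h=0$, $E=E^\circ$. Such a bordered operator is known as a Grushin problem \cite{SZ}. For small $\rho$ and $h$ it stays invertible in $|E-E^\circ|\le2\rho$, with a uniformly bounded inverse holomorphic in $E$. We write the inverse as
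\begin{equation}\label{Gr}
q=(\hat K-E)\,\cG_Eq+\tau_E(q)\,\xi .
\end{equation}

All this holds uniformly for weights between $\gamma$ and $2\gamma$. As a map from a larger weight to a smaller one, $\hat K$ has an asymptotic expansion in $h$. Iterating the resolvent identity through intermediate weights gives such expansions for $\cG_E:X_{2\gamma}\to X_\gamma$ and for $\tau_E$ on $X_{2\gamma}$.

For real $E$ write $\tau_E(q)=\ip{\phi_E}q$, with $\phi_E\in X_{-\gamma}$. Then $\hat K\phi_E=E\phi_E$ and $\ip{\phi_E}\xi=1$. The adjoint of (\ref{Gr}) gives
\begin{equation}\label{uniq}
\|\psi-\ip\xi\psi\phi_E\|_{-\gamma}\le C\|(\hat K-E)\psi\|_{-\gamma},
\end{equation}
so $\phi_E$ is the unique solution up to a factor. Definition (\ref{b}) reads $\sum_lb_lu(l)=\tau_E(\cB u)$, which proves the stated properties of the $b_l$. Note also that $K-\hat K$ is exponentially small as a map $X_\gamma\to\ell^2$ and as a map $\ell^2\to X_{-\gamma}$.

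\subsection{An approximate solution}

Let $E$ lie in the region (\ref{reg}), slightly enlarged, and put
\begin{equation}\label{u}
u_E(l)=\cJ_{\nu+l}=\int_\Gamma\frac{dk}{2\pi}\exp\Big\{ikl+\frac if\int_0^k[\ve(q)-E]\,dq\Big\}.
\end{equation}
This is $O(1)$ for $l\ge0$ and $O(e^{\gamma|l|})$ for $l<0$. Moving $\Gamma$ to $\operatorname{Im}k=\gamma$ gives $|u_E(l)|\le e^{C/h-\gamma l}$, so $(u_E)_+$ is in the domain of $K$. Applying $L-E$ turns the integrand into a total derivative, whose end point values are $O(e^{-\gamma l-c/h})$.

Define $\Psi_E$ and the coefficients $d_l$ by
\begin{equation}\label{Psi}
\Psi_E=(u_E)_+-\cG_E\cB u_E,\qquad\sum_ld_l\,u(l)=\ip g{u_+-\cG_E\cB u}.
\end{equation}
The $d_l$ have the same properties as the $b_l$, by Appendix \ref{B1}. Equations (\ref{Bop}) and (\ref{Gr}) give, in $\ell^2$,
\begin{equation}\label{quasi}
(K-E)\Psi_E\doteq\Delta(E)\,\xi .
\end{equation}

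We also need the bound
\begin{equation}\label{lower}
\|\Psi_E\|\ge ch^{1/3}.
\end{equation}
Put $s=(f/c_2)^{1/3}$ and choose $l$ with $E-fl=\Eth-x_0c_2s^2+O(h)$. If the constant $x_0>0$ is large, then $l\ge1/s$. The saddle point formula (\ref{airy}) below, which concerns only the integral (\ref{u}), gives
\[
u_E(l)=u_{E-fl}(0)=s[\Ai(x_0)+O(s)] .
\]
At this $l$ the second term of $\Psi_E$ is $O(e^{-\gamma/s})$. This proves (\ref{lower}).

\subsection{Every eigenfunction reaches short distances}

We claim that, for real $E$ with $|E-E^\circ|\le2\rho$ and $\psi$ in the domain of $K$,
\begin{equation}\label{wall}
\|\psi\|\le Ch^{-1}\big(\|(K-E)\psi\|+|\ip\xi\psi|\big).
\end{equation}
Let $\sigma$ be the bracket plus $e^{-c/h}\|\psi\|$. By (\ref{uniq}), $\|\psi\|_{-\gamma}\le C\sigma$. Extend $\psi$ by zero to $\mathbb Z$. Then
\begin{equation}\label{ext}
(L-E)\psi=(K-E)\psi-W\psi+(T\psi)_-
\end{equation}
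has norm at most $C\sigma$. In Fourier variables $L=if\partial_k+\ve(k)$, with $\ve$ real. Hence $\max|\hat\psi|-\min|\hat\psi|\le C\sigma/f$.

Take a smooth real Fourier multiplier $\zeta\not\equiv0$ supported near $k_*$, where $\ve-E\ge c$. The last inequality gives
\[
\|\psi\|\le C\|\zeta\psi\|+C\sigma/f .
\]
Since $\psi_-=0$, we have $|(\zeta\psi)(l)|\le C(1+|l|)^{-2}\|\psi\|$ for $l\le0$. Also $[L,\zeta]=if\zeta'$. Therefore
\[
c\|\zeta\psi\|^2-Cf\|\psi\|^2\le\ip{\zeta\psi}{(L-E)\zeta\psi}\le C\sigma\|\psi\|+Cf\|\psi\|^2 .
\]
For small $h$, the last two displays imply (\ref{wall}).

By (\ref{wall}), a normalized eigenfunction has $|\ip\xi\psi|\ge ch$. Given two orthonormal eigenfunctions, apply (\ref{wall}) to a combination orthogonal to $\xi$. This shows that their eigenvalues differ by at least $ch$.

\subsection{Proof of Statement \ref{S2} and of equation (\ref{inten})}

If $\Delta(E)=0$, then (\ref{quasi}), (\ref{lower}) and self-adjointness put $E$ exponentially close to an eigenvalue of $K$. That eigenvalue is unique, by the spacing just proved.

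Conversely, let $K\psi=E'\psi$ with $\|\psi\|=1$. By (\ref{quasi}),
\[
(E'-E)\ip\psi{\Psi_E}\doteq\Delta(E)\ip\psi\xi,\qquad|E-E'|\le h .
\]
Both sides are holomorphic in $E$. Comparing their values and derivatives at $E'$, we get
\begin{equation}\label{der}
\Delta(E')\doteq0,\qquad\Delta'(E')\ip\psi\xi\doteq-A,\qquad A=\ip\psi{\Psi_{E'}} .
\end{equation}
So $(K-E')\Psi_{E'}\doteq0$, and the spacing gives $\Psi_{E'}\doteq A\psi$. Then (\ref{lower}) implies $|A|\ge ch^{1/3}$, and hence $|\Delta'(E')|\ge ch^{1/3}$. Since $\Delta$ is bounded in the disc, $\Delta''=O(h^{-2})$ near its centre. By Rouch\'e's theorem, $\Delta$ has exactly one zero within $h^3$ of $E'$, and this zero is exponentially close to $E'$.

Finally, (\ref{uniq}) and (\ref{der}) give
\[
\ip\psi g\doteq\ip\psi\xi\ip{\phi_{E'}}g\doteq-A\ip{\phi_{E'}}g/\Delta'(E').
\]
Multiplying by $\ip g\psi$ and using $A\ip g\psi\doteq\ip g{\Psi_{E'}}$, we obtain (\ref{inten}). \qed

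\subsection{Proof of Statement \ref{S4}(b)}

Multiplication by $\exp\{(i/f)\int_0^k[\ve-t(0)]\}$ makes $L$ unitarily equivalent to $fl+t(0)$. So $L$ has the simple eigenvalues $E=t(0)+fm$. Its normalized eigenfunctions $u$ are the integrals (\ref{u}) taken over one real period.

If $E\ge\max\ve_0+c$, shifting the path to $\operatorname{Im}k=-\gamma$ with small $\gamma$ gives $|u(l)|\le e^{\gamma l-c/h}$. Thus $u_-\doteq0$ and $\cB u\doteq0$. By (\ref{Bop}), $K$ has an eigenvalue exponentially close to $E$.

Conversely, the interval is disjoint from the spectrum of $K_0$. So $\hat K-E$ is uniformly invertible on $X_{-\gamma}$ for small $\gamma,\rho,h$. A normalized eigenfunction $\psi$ of $K$ then has $\|\psi\|_{-\gamma}\doteq0$. By (\ref{ext}), it is exponentially close to an eigenfunction of $L$, and the eigenvalues are exponentially close too. Two orthogonal eigenfunctions of $K$ cannot be close to multiples of the same $u$, so the correspondence is one to one. Also $\ip\psi g\doteq0$, which is the last claim of Statement \ref{S5}. \qed

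\section{Asymptotics of energies and intensities}\label{AppC}

\subsection{Scattering solutions at zero field}\label{C1}

Let $h=0$ and let $E$ be regular. Extend $\phi_E$ by zero. By (\ref{ext}), $(T-E)\phi_E=O(e^{-2|l|})$. Move the path of Fourier inversion from $\operatorname{Im}k=-\gamma$ to $\operatorname{Im}k=2\gamma$. This shows that $\phi_E-p_+\in X_\gamma$, where $p$ is a combination of $e^{\pm i\theta l}$, or of $1$ and $l$ at the threshold. Since $E$ is not an eigenvalue, $p\ne0$.

Let $q$ be another such combination. At $h=0$ the kernel $t$ is real and even. The symmetry of $K_0$ and (\ref{Bop}) give
\begin{equation}\label{Wr}
\sum_lb_l\,q(l)=\ip{p_+}{\cB q}-\ip{\cB p}{q_+}
=\sum_{l\ge1,\ l'\le0}t(l-l')\big[\,\overline{p(l')}q(l)-\overline{p(l)}q(l')\,\big].
\end{equation}
If $p=p_1e^{i\theta l}+p_2e^{-i\theta l}$, and similarly for $q$, the sum is $-i\ve_0'(\theta)(\bar p_1q_1-\bar p_2q_2)$. If $p=p_0+p_1l$, it is $c_2(\bar p_1q_0-\bar p_0q_1)$.

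For $q=p$ the sum vanishes, because $\cB p=(K_0-E)(p_+-\phi_E)$. Hence $|p_1|=|p_2|$ in the first case, and $\bar p_1p_0$ is real in the second. This proves (\ref{sc}), (\ref{sc0}) and the resonant alternative. The same identity shows that
\begin{equation}\label{map}
p_+-\cG_E\cB p=\phi_E\qquad(h=0).
\end{equation}

Multiplying $\tau_E$ by a nonvanishing holomorphic function of $E$ changes neither the roots of $\Delta$ nor, up to exponentially small terms, the ratio (\ref{inten}). We may therefore use the normalizations (\ref{sc}), (\ref{sc0}) below.

We can now check regularity for the example (\ref{ex}). By Statement \ref{S1}(d), $(K_0-2)/\alpha$ differs from a fixed Jacobi matrix by $O(\alpha)$ as an operator on $X_1$. Its symbol differs from a cosine by $O(\alpha)$ in $|\operatorname{Im}k|\le1$. So (\ref{well}) holds, and for $E$ in the band $\ve_0-E$ has just two zeros in this strip, both real. The contour shift above puts any eigenvector with such an energy in $X_1$. But on $X_1$ the Jacobi matrix minus $(E-2)/\alpha$ is Fredholm and injective, hence uniformly bounded below. For small $\alpha$ there is thus no such eigenvector.

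\subsection{Proof of Statement \ref{S3} and of equation (\ref{Ilow})}

We have $\ve_0(k)-\Eth\ge c(1-\cos k)$. By Hardy's inequality, the Toeplitz part of $K_0-\Eth$ is at least $c/l^2$. This dominates $W$ on vectors vanishing on a sufficiently long initial segment, so $n_b$ is finite. The bound $K\ge K_0-Ch$, together with finitely supported trial vectors, shows that the first $n_b$ eigenvalues of $K$ converge to those of $K_0$. It also shows that all the others exceed $\Eth-Ch$, so Statement \ref{S2} applies to those near $\Eth$.

Put $s=(f/c_2)^{1/3}$ and $E=\Eth+c_2s^2x$, with $x$ in a bounded complex set. Deform $\Gamma$ to pass through $0$ along the rays $\arg k=5\pi/6$ and $\pi/6$, and slightly above the real axis elsewhere. On this path $\operatorname{Im}\int_0^k(\ve_0-\Eth)\ge c|k|^3$. With $k=sq$, and because $\ve_1$ is odd,
\[
\frac1f\int_0^k(\ve-E)=\frac{q^3}3-xq+s^2\Big(\frac{c_4}{5c_2}q^5+{\rm const}\cdot q^2\Big)+O(s^4).
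\]
The saddle point method gives a complete expansion of (\ref{u}) in powers of $s$, with remainders growing at most as $e^{2\gamma|l|}$. Each factor $iq$ acts as $-\partial_x$ on $F(x)=\Ai(-x)$. Using $F''=-xF$ and $F^{(5)}=4xF+x^2F'$, we find
\begin{equation}\label{airy}
u_E(l)=s\Big\{[1+O(s^2)]F(x)-\Big(sl+\frac{c_4s^2x^2}{5c_2}\Big)F'(x)+O(s^3)\Big\}.
\end{equation}
The $b_l$ and $d_l$ also have complete expansions in $s$. They differ by $O(s^2e^{-2|l|})$ from their values at $h=0$, $E=\Eth$.

In the case (\ref{sc0}), formula (\ref{Wr}) gives $\sum b_l=c_2$ and $\sum lb_l=c_2l_0$ for those values. Hence
\[
\Delta=c_2s\Big\{[1+O(s^2)]F(x)-\Big(sl_0+\frac{c_4s^2x^2}{5c_2}\Big)F'(x)+O(s^3)\Big\}.
\]
The zeros of $F$ are simple. By Rouch\'e's theorem, the roots with bounded $x$ correspond one to one to the $z_n$. Each has a complete expansion
\[
x=z_n+sl_0+\frac{c_4z_n^2}{5c_2}s^2+O(s^3),
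\]
and so lies in (\ref{reg}). This proves (\ref{low}).

At the corresponding eigenvalue, (\ref{airy}) gives
\[
u_E(l)=-s^2F'(z_n)[\,l-l_0+O(s^2)],\qquad\Delta'(E)=s^{-1}F'(z_n)[1+O(s^2)] .
\]
By (\ref{map}), $\ip g{\Psi_E}=-s^2F'(z_n)[\ip{g_0}{\sct_{\Eth}}+O(s^2)]$. Substitution in (\ref{inten}) gives (\ref{Ilow}), and every factor has a complete expansion.

In the resonant case, (\ref{Wr}) gives $\sum b_l=0$ and $\sum lb_l=-c_2$. Then $\Delta=c_2s^2[F'(x)+O(s)]$, and the same argument applies to the simple zeros $z_n'$ of $F'$. \qed

\subsection{Proof of Statement \ref{S4}(a) and of equation (\ref{Isc})}

By compactness it suffices to work near one regular $E^\circ>\Eth$. The integral (\ref{u}) now has two nondegenerate saddle points $\pm\theta$. The correction $h\ve_1$ contributes the phase $\vartheta=\bar\sigma^{-1}\int_0^\theta\ve_1$ at both, because $\ve_1$ is odd. Put
\[
\Theta=\frac{\cS(E)}f+\delta-\frac\pi4,\qquad
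\Omega=e^{i\vartheta}\Big(\frac{2f}{\pi\ve_0'(\theta)}\Big)^{1/2}.
\]
Uniformly in the region (\ref{reg}), the saddle point method gives
\[
u_E(l)=\Omega\big[\cos\Theta\cos(\theta l+\delta)+\sin\Theta\sin(\theta l+\delta)+O(he^{2\gamma|l|})\big].
\]
By (\ref{Wr}) and (\ref{map}),
\[
\Delta=\Omega\big[\tfrac12\ve_0'(\theta)\cos\Theta+O(h)\big],\qquad
\ip g{\Psi_E}=\Omega\big[\sin\Theta\,\ip{g_0}{\sct_E}+O(|\cos\Theta|+h)\big].
\]
Since $\Theta'=\theta/f+O(1)$, Rouch\'e's theorem shows that the roots of $\Delta$ correspond one to one to the solutions of $\cos\Theta=0$, with error $O(h^2)$. This is (\ref{BS}).

At the eigenvalues, Cauchy's estimate on discs of radius $h$ gives
\[
\Delta'(E)=-\Omega\Big[\frac{\theta\,\ve_0'(\theta)}{2f}\sin\Theta+O(1)\Big],\qquad\sin\Theta=\pm1+O(h^2).
\]
Substitution in (\ref{inten}) gives (\ref{Isc}). \qed

\begin{thebibliography}{99}
\bibitem{Coldea} R. Coldea {\it et al}, Science {\bf 327} (2010) 177, and supporting online material.
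\bibitem{MW} B. M. McCoy and T. T. Wu, Phys. Rev. D {\bf 18} (1978) 1259.
\bibitem{R10} S. B. Rutkevich, On the weak confinement of kinks in the one-dimensional quantum ferromagnet $\mathrm{CoNb_2O_6}$, J. Stat. Mech. (2010) P07015, arXiv:1003.5654.
\bibitem{Fava} M. Fava, R. Coldea and S. A. Parameswaran, Proc. Natl. Acad. Sci. USA {\bf 117} (2020) 25219.
\bibitem{Wood1} L. Woodland {\it et al}, Tuning the confinement potential between spinons in the Ising chain $\mathrm{CoNb_2O_6}$ using longitudinal fields and quantitative determination of the microscopic Hamiltonian, arXiv:2308.07699.
\bibitem{Wood2} L. Woodland {\it et al}, Excitations of quantum Ising chain $\mathrm{CoNb_2O_6}$ in low transverse field, arXiv:2306.01948.
\bibitem{FZ} P. Fonseca and A. Zamolodchikov, Ising spectroscopy I: Mesons at $T<T_c$, arXiv:hep-th/0612304.
\bibitem{R08} S. B. Rutkevich, J. Stat. Phys. {\bf 131} (2008) 917.
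\bibitem{R09} S. B. Rutkevich, J. Phys. A {\bf 42} (2009) 304025.
\bibitem{RPotts} S. B. Rutkevich, J. Phys. A {\bf 43} (2010) 235004.
\bibitem{RXXZ} S. B. Rutkevich, Kink confinement in the antiferromagnetic XXZ spin-1/2 chain in a weak staggered magnetic field, arXiv:1710.11605; Spinon confinement in the gapped antiferromagnetic XXZ spin-1/2 chain, arXiv:2207.12215.
\bibitem{DK} N. Datta and T. Kennedy, Expansions for one quasiparticle states in spin 1/2 systems, arXiv:cond-mat/0104199.
\bibitem{Yar} D. A. Yarotsky, Quasi-particles in weak perturbations of non-interacting quantum lattice systems, arXiv:math-ph/0411042.
\bibitem{FP} J. Fr\"ohlich and A. Pizzo, Lie--Schwinger block-diagonalization and gapped quantum chains, arXiv:1812.02457.
\bibitem{DFPR} S. Del Vecchio, J. Fr\"ohlich, A. Pizzo and A. Ranallo, Low energy spectrum of the XXZ model coupled to a magnetic field, arXiv:2306.02772.
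\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems, arXiv:1509.05386.
\bibitem{Lerose} A. Lerose {\it et al}, Quasilocalized dynamics from confinement of quantum excitations, arXiv:1911.07877.
\bibitem{YL} C. Yin and A. Lucas, Prethermalization and the local robustness of gapped systems, arXiv:2209.11242.
\bibitem{DFPRo} S. Del Vecchio, J. Fr\"ohlich, A. Pizzo and S. Rossi, Lie--Schwinger block-diagonalization and gapped quantum chains: analyticity of the ground-state energy, arXiv:1908.07486.
\bibitem{Trebst} S. Trebst {\it et al}, Strong-coupling expansions for multiparticle excitations: continuum and bound states, arXiv:cond-mat/0007192.
\bibitem{KL} J. Kyriakidis and D. Loss, Phys. Rev. B {\bf 58} (1998) 5568.
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd edn (Springer, 1976).
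\bibitem{BR} O. Bratteli and D. W. Robinson, {\it Operator Algebras and Quantum Statistical Mechanics 2}, 2nd edn (Springer, 1997).
\bibitem{BS} A. B\"ottcher and B. Silbermann, {\it Introduction to Large Truncated Toeplitz Matrices} (Springer, 1999), Chapter 1.
\bibitem{SZ} J. Sj\"ostrand and M. Zworski, Ann. Inst. Fourier {\bf 57} (2007) 2095.
\end{thebibliography}
\end{document}
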